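\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OA}{\mathrm{OPT}_{avg}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}

\title{Online Virtual Machine Allocation\\ with and without Load Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Placing virtual machines (VMs) on servers so as to minimize the total active time of the servers is a dynamic bin packing problem. Buchbinder, Fairstein, Mellou, Menache and Naor gave improved online algorithms for a scheduler that knows the VM lifetimes and also receives a prediction of the load: either its average or its entire time series.

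We show that the average is not needed. Without any load prediction, our algorithm uses $\Pi_\infty\OA+O(\sqrt{\OA\log\mu})$ machines on average, where $\Pi_\infty\approx1.691$, $\OA$ is the optimal average, and $\mu$ is the ratio of the longest lifetime to the shortest. For VMs of equal size the leading constant is $1$. We prove that the constant $\Pi_\infty$, and the additive term for equal sizes, are optimal even for randomized algorithms that are told the average load. Given the entire time series, we lower the competitive ratio from $8$ to $11/2$, prove a deterministic lower bound of $3$, and show that the known ratio $2$ for equal sizes is optimal among deterministic algorithms. Offline, we attain the leading constants $\Pi_\infty$ and $1$ with an additive term independent of $\mu$.
\end{abstract}

\section{Introduction}

A cloud provider receives a stream of requests for virtual machines and must place each of them, immediately and permanently, on a physical machine with enough free capacity. A physical machine is \emph{active} while it hosts a VM. An inactive machine can be powered down or put to other use, so it is natural to minimize the total active time. This is known as dynamic bin packing with the usage-time objective, or as busy-time scheduling. It is studied in the \emph{uniform size} case, where a machine holds $g$ identical VMs, and in the general \emph{non-uniform size} case.

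What an online scheduler can achieve depends on what it knows. If the lifetime of each VM is revealed on arrival, the best deterministic competitive ratio is $\Theta(\sqrt{\log\mu})$~\cite{AV}. Buchbinder et al.~\cite{BFMMN} added a forecast of the aggregate demand. Given the average load, they obtained asymptotic ratios close to $1.691$ for non-uniform sizes and equal to $1$ for uniform sizes. Given the load at every future time, they obtained strict ratios of $8$ and $2$. In this paper we ask how much of the gain is due to the forecasts, and whether these four guarantees can be improved.

\subsection{Our Results}

As in \cite{BFMMN}, we divide costs by the length $T$ of the time horizon. The \emph{average cost} of a schedule is then its average number of active machines, and $\OA=\OPT/T$. We write $\Pi_k$ for the asymptotic ratio of the Harmonic bin packing algorithm with $k$ classes~\cite{LL}. It decreases to $\Pi_\infty\approx1.691$.

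\subsubsection{Offline Algorithms}

\begin{thm}\label{thm:offline}
There is a polynomial-time {\bf offline} algorithm with average cost at most $\Pi_\infty\OA+\tilde O(\OA^{2/3})$ for non-uniform sizes and $\OA+\tilde O(\OA^{2/3})$ for uniform sizes. The hidden factor is $O(\log^2(2\,\OA))$, independently of $\mu$ and $g$.
\end{thm}

The offline bounds of \cite{BFMMN} either have an additive term that grows with $\mu$, or have leading constants twice as large as these.

\subsubsection{Online Algorithms}

Our main result strengthens the online theorem of \cite[Theorem 1.2]{BFMMN}.

\begin{thm}\label{thm:online}
There are deterministic {\bf online} algorithms with the average costs listed in the first two rows below. They do not need to know $\mu$ or $T$.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
{\rm Known besides lifetimes} & {\rm Non-uniform sizes} & {\rm Uniform sizes}\\ \hline
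{\rm Nothing} & $\Pi_\infty\OA+O(\sqrt{\OA\log\mu})$ & $\OA+O(\sqrt{\OA\log\mu})$\\
{\rm Load vector} & $\frac{11}{2}\OA$ & {\rm (see last row)}\\ \hline
{\rm Nothing \cite{AV}} & $O(\sqrt{\log\mu})\,\OA$ & $O(\sqrt{\log\mu})\,\OA$\\
{\rm Average load \cite{BFMMN}} & $\Pi_k\OA+k\cdot O(\sqrt{\OA\log\mu})$ & $\OA+O(\sqrt{\OA\log\mu})$\\
{\rm Load vector \cite{BFMMN}} & $8\,\OA$ & $2\,\OA$
\end{tabular}
\end{center}
\end{thm}

Compared with the fourth row, the first row removes the prediction, the gap $\Pi_k-\Pi_\infty$, and the factor $k$. The next theorem shows that neither its constant nor its additive term can be improved, even with the prediction restored.

\begin{thm}\label{thm:lb-avg}
Consider randomized online algorithms that are told $T$, the average load $v_{avg}$, and an upper bound $\mu$ on the length ratio. The adversary is oblivious.
\begin{enumerate}
\item[(a)] For every $c<\Pi_\infty$ there is a $\mu$ for which every algorithm has expected cost at least $c\cdot\OPT$ on instances with arbitrarily large $\OA$.
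\item[(b)] Let $\mu\ge2$, and let $V$ be an integer exceeding an absolute constant. For every algorithm there is a uniform instance with $g=2$, $v_{avg}=V$ and $\OA\le2V$ on which its expected average cost is at least
$\OA+\Omega\big(\min\{V,\sqrt{V\log\mu}\}\big)$.
\end{enumerate}
\end{thm}

The previous lower bound on the leading constant was about $1.542$, inherited from static bin packing~\cite{Balogh,BFMMN}. The bound $\Omega(\sqrt{\OA\log\mu})$ of \cite[Theorem 1.3]{BFMMN} concerns the whole cost, so it says nothing once $\OA\gg\log\mu$. Part (b) concerns the excess over the optimum and covers that range.

\begin{thm}\label{thm:lb-vec}
Consider deterministic online algorithms that are told the exact load at all times.
\begin{enumerate}
\item[(a)] The competitive ratio is at least $2$ for uniform sizes, for every $g\ge2$, and at least $3$ for non-uniform sizes.
\item[(b)] For every integer $m\ge2$ and every algorithm there is a uniform instance with $m\le\OA\le m+3$ on which the average cost is at least $2m-2$.
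\end{enumerate}
\end{thm}

Thus the ratio $2$ of \cite{BFMMN} is optimal. By (b) it stays optimal if we allow an additive term $o(\OA)$ that is independent of $\mu$ and $g$, whereas Theorem~\ref{thm:offline} attains ratio $1$ offline with such a term. These results settle three of the four cases considered in \cite{BFMMN}. We do not settle the fourth: for non-uniform sizes with a load vector, we only place the optimal ratio between $3$ and $11/2$.

\subsection{Techniques}

\paragraph{How to do without the average load?}
Like \cite{BFMMN}, we classify VMs by size and lifetime, and pack each class into one machine at a time. Finer lifetime classes pack better but keep more machines partly full. The right precision depends on the average load, and we find it by doubling. The difficulty is to compare all phases with a single optimal schedule without losing in the leading constant. For this we prove a stable form of the Harmonic weight inequality, which tolerates coarser lifetime classes for smaller VMs. Our size classes and weights are adapted from \cite{LL,BC,Woe}.

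\paragraph{Why is the Harmonic constant optimal?}
To beat $\Pi_\infty$, an algorithm must mix different sizes on a machine. The adversary prevents this by offering batches with rapidly growing lifetimes, and stopping at a batch that was hardly mixed with older VMs. The earlier batches are too short to matter. Growing lifetimes were used in this way by Lipton and Tomkins~\cite{LT} and by Azar and Vainstein~\cite{AV}. For the additive bound we combine this idea with a one-scale argument reminiscent of the lower bound for online sorting~\cite{AABK}.

\paragraph{What does the load vector provide?}
Our algorithm uses the online covers of \cite{BFMMN}, which resemble the levels of Kierstead and Trotter~\cite{KT}. We make the covers thicker, let each use four machines, and charge the fourth to the optimal schedule. Our lower bounds use a periodic load vector with short spikes. It does not reveal whether consecutive VMs will overlap.

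\subsection{Related Work}

Offline, the standard approximation ratios are $2$ for uniform sizes~\cite{AB,KR} and $4$ for non-uniform sizes~\cite{RT}. Chen~\cite{Chen} recently improved the former for fixed $g$. Flammini et al.~\cite{Fla} analyzed First-Fit in order of decreasing length, which we use as a subroutine. The boxing technique of Buchsbaum et al.~\cite{Buc} is close in spirit to Theorem~\ref{thm:offline}, but its additive loss grows with $g$. Online work after \cite{BFMMN} has treated noisy lifetime predictions~\cite{Liu1,Liu2} and multidimensional sizes~\cite{Li,LeeTang}. We know of no earlier improvement of the load-prediction bounds.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:pre} contains the model and the weight function, and Section~\ref{sec:off} the offline algorithm. Section~\ref{sec:life} treats schedulers that know only lifetimes, or lifetimes and the average load. Section~\ref{sec:vec} treats the load vector.

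\section{Model and Preliminaries}\label{sec:pre}

A request is an interval $I=[s_I,e_I)$ with size $w_I\in(0,1]$ and length $\ell_I=e_I-s_I\in[1,\mu]$, where $\mu\ge2$. In the uniform case all sizes are $1/g$. Intervals are presented in order of start time, with ties in any order, and $w_I$ and $e_I$ are revealed on arrival. At any time, the intervals on a machine must have total size at most $1$. The cost $\ALG$ of an algorithm is the total active time of its machines.

The \emph{span} $T$ is the measure of the union of the intervals, and the \emph{area} is $A=\sum_Iw_I\ell_I$. The \emph{load} is $v_t=\sum_{I\ni t}w_I$. We put $\|v\|_1=\int\lceil v_t\rceil\,dt$ and $v_{avg}=\|v\|_1/T$. Every schedule has at least $\lceil v_t\rceil$ active machines at time $t$, which gives the following.

\begin{obs}
$\max\{A,T\}\le\|v\|_1\le\OPT$.
\end{obs}

First-Fit places an interval on the machine of lowest index on which it fits throughout its duration. Next-Fit keeps one current machine. It moves to a new machine when the total size \emph{ever} assigned to the current one would exceed $1$.

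\paragraph{Types and weights.}
Let $u_1=1$ and $u_{j+1}=u_j(u_j+1)$, so that $\Pi_\infty=\sum_{j\ge1}1/u_j$~\cite{LL}. Telescoping gives
\begin{equation}\label{eq:tel}
1-\sum_{j<i}\frac1{u_j+1}=\frac1{u_i}.
\end{equation}
A size $w$ has \emph{rank} $j$ if $1/u_{j+1}<w\le1/u_j$. We write $j(I)$ for the rank of $w_I$. The \emph{weight} of a size of rank $j$ is
\[
\phi(w)=\begin{cases}
1/u_j & \text{if } w>1/(u_j+1),\\
1/(u_j+1) & \text{if } 1/(u_j+2)<w\le 1/(u_j+1),\\
w\,(u_j+2)/(u_j+1) & \text{otherwise.}
\end{cases}
\]
The three cases divide rank $j$ into at most three \emph{types}, and the first is called \emph{critical}. Given $\epsilon\in(0,1]$, let $r$ be the least index with $u_r\ge2/\epsilon$. The \emph{$\epsilon$-types} are the types of rank below $r$, together with one \emph{tail} type containing all sizes of rank at least $r$. Since $u_j\ge2^{2^{j-2}}$ for $j\ge2$, we have $2^r\le8\log_2(2/\epsilon)$.

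In the non-uniform case put $\rho=\Pi_\infty$. In the uniform case put $\rho=1$ and $\phi(w)=w$, and let all intervals form a single $\epsilon$-type of rank $1$. A set of intervals \emph{blocks} $I$ if its total size exceeds $1-w_I$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:weights}
In both cases:
\begin{enumerate}
\item[(i)] $w\le\phi(w)\le2w$.
\item[(ii)] If a set of intervals of one $\epsilon$-type blocks an interval of the same $\epsilon$-type, then its weight is at least $1/(1+\epsilon)$.
\item[(iii)] For every $\delta\ge0$,
$\ \sum_I\big(\phi(w_I)+w_I\min\{8^{j(I)}\delta,\sqrt\delta\}\big)\ell_I\le(\rho+O(\delta))\,\OPT$.
\end{enumerate}
\end{lemma}

\section{Offline Scheduling Algorithm}\label{sec:off}

Fix $\epsilon\in(0,1/2]$. Two intervals lie in the same \emph{cell} if they have the same $\epsilon$-type and, for some $\lambda=(1+\epsilon)^a$ and integers $a,b$, both have length in $[\lambda,(1+\epsilon)\lambda)$ and start in $[b\epsilon\lambda,(b+1)\epsilon\lambda)$.

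\begin{alg}\label{alg:off}
(1) While the unscheduled intervals of some cell have total size above $1$, put a maximal subset of them with total size at most $1$ on a new machine. (2) Separately for each $\epsilon$-type, schedule the remaining intervals by First-Fit in order of non-increasing length.
\end{alg}

\begin{lemma}\label{lem:off}
Algorithm~\ref{alg:off} has cost at most $(\rho+O(\epsilon))\OPT+O(\epsilon^{-2}\log^2(1/\epsilon))\,T$.
\end{lemma}
\begin{proof}
A machine of step (1) is active for time at most $(1+2\epsilon)\lambda$, and its intervals block another interval of their cell. By Lemma~\ref{lem:weights}(ii), its cost is at most $(1+\epsilon)(1+2\epsilon)\sum\phi(w_I)\ell_I$, summed over its intervals.

For step (2), fix a type and a time $t$. Let $n$ be the highest index of a machine active at $t$, and let $I\ni t$ be on that machine. On each lower machine, $I$ was blocked by intervals $J$ that meet $I$ and have $\ell_J\ge\ell_I$. Hence $n-1$ is at most $1+\epsilon$ times the weight of all such step-(2) intervals $J$.

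Those with $\ell_J\le\ell_I/\epsilon$ lie in $O(\epsilon^{-1}\log(1/\epsilon))$ length classes. They start within distance $2\ell_J$ of $t$, so they lie in $O(1/\epsilon)$ cells per class. Each cell has weight at most $2$ left after step (1). Every other such $J$ satisfies $t\in J^+:=[s_J-\epsilon\ell_J,\,e_J+\epsilon\ell_J]$. Therefore
\[
n\le O(\epsilon^{-2}\log(1/\epsilon))+(1+\epsilon)\sum_{J:\,t\in J^+}\phi(w_J),
\]
where the sum is over step-(2) intervals of this type. Integrate over the span, using $|J^+|=(1+2\epsilon)\ell_J$, and sum over the $O(\log(1/\epsilon))$ types. Adding the cost of step (1) and applying Lemma~\ref{lem:weights}(iii) with $\delta=0$ completes the proof.
\end{proof}

With $N$ intervals we have $1\le\OA\le N$. Run the algorithm for every $\epsilon=2^{-i}$ with $2\le 2^i\le2N$ and keep the best schedule. One of these values is within a factor $2$ of $\OA^{-1/3}$, which proves Theorem~\ref{thm:offline}.

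\section{Online Algorithm Using Lifetimes Only}\label{sec:life}

We first analyze two algorithms with a fixed parameter $\epsilon$, then combine them, and finally prove the matching lower bounds. The \emph{scale} of $I$ is $\lfloor\log_2\ell_I\rfloor$.

\subsection{Two Algorithms with a Fixed Parameter}

The first algorithm is meant for high load. It refines the classification scheme of \cite{BFMMN} by letting the precision depend on the size.

\begin{alg}[$0<\epsilon\le1$]\label{alg:dense}
For an $\epsilon$-type of rank $j$ let $\epsilon_j=2^j\epsilon$, taking $j=r$ for the tail. Divide its intervals into \emph{streams}, one for each length class $[(1+\epsilon_j)^a,(1+\epsilon_j)^{a+1})$. Run Next-Fit separately on each stream.
\end{alg}

\begin{lemma}\label{lem:dense}
On an instance with span $S$ and $L$ distinct scales, Algorithm~\ref{alg:dense} has cost at most
\[
\sum_I\Big(\phi(w_I)+O\big(w_I\min\{2^{j(I)}\epsilon,\epsilon^{3/4}\}\big)\Big)\ell_I+O(LS/\epsilon).
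\]
\end{lemma}
\begin{proof}
Consider a stream, and let $\lambda$ be the upper end of its length class. Let its machines be opened at times $t_1\le\dots\le t_n$, and put $t_{n+1}=\infty$. Machine $h$ is active only within $[t_h,t_{h+1}+\lambda)$. The ranges $[t_h,t_{h+1})$ are disjoint, so the stream costs at most $S+(n-1)\lambda$.

The intervals of each machine $h<n$ block the next interval of the stream. By Lemma~\ref{lem:weights}(ii), $\lambda\le(1+\epsilon)(1+\epsilon_j)\sum\phi(w_I)\ell_I$, summed over that machine. Moreover, $\epsilon\le\epsilon_j\le2^{j(I)}\epsilon$ and $\epsilon_j\le8\epsilon\log_2(2/\epsilon)=O(\epsilon^{3/4})$. Together with Lemma~\ref{lem:weights}(i), this gives the first term.

A type with precision $\epsilon_j=O(1)$ has $O(L/\epsilon_j)$ nonempty streams. There are therefore $O(\sum_jL/(2^j\epsilon))=O(L/\epsilon)$ streams in all, which gives the second term.
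\end{proof}

For low load we use the hybrid algorithm of \cite{AV} with a fixed threshold. Here a \emph{cell} consists of the intervals with the same scale $a$ and the same value of $\lfloor s_I/2^a\rfloor$.

\begin{alg}[$\epsilon>1$]\label{alg:sparse}
If the intervals released so far in the cell of $I$, including $I$, have total size at most $1/(2\epsilon)$, place $I$ by First-Fit in a pool shared by all cells. Otherwise place it by Next-Fit on machines private to its cell.
\end{alg}

\begin{lemma}\label{lem:sparse}
On an instance with span $S$, area $A$ and $L$ distinct scales, Algorithm~\ref{alg:sparse} has cost at most $12\epsilon A+S+3LS/\epsilon$.
\end{lemma}
\begin{proof}
At any time, at most three cells of each scale contain a live interval. So the load of the pool is at most $3L/(2\epsilon)$. Intervals in the pool have size below $1/2$, so First-Fit passes over a machine only if it is more than half full. The pool therefore uses at most $1+3L/\epsilon$ machines.

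A cell of scale $a$ with private machines has total size $m>1/(2\epsilon)$ and area at least $m2^a$. Next-Fit opens at most $2m+1\le4\epsilon m$ machines for it, each active for time at most $3\cdot2^a$.
\end{proof}

\subsection{Combined Algorithm}

\begin{alg}\label{alg:comb}
On each arrival, compute the number of scales $L$, the span $S$ and the area $A$ of all intervals released so far, including the new one. Put $B=A+S$ and $Z=LSB$. The new interval starts a \emph{phase} if it is the first interval, or if $Z$ is more than twice its value at the start of the current phase. Let $L_p,S_p,B_p,Z_p$ be the values at the start of phase $p$. Schedule the phase on fresh machines with
\[
\epsilon^{(p)}=\sqrt{L_pS_p/B_p},
\]
using Algorithm~\ref{alg:dense} if $\epsilon^{(p)}\le1$ and Algorithm~\ref{alg:sparse} otherwise.
\end{alg}

\begin{thm}\label{thm:comb}
Algorithm~\ref{alg:comb} has cost at most $\rho\cdot\OPT+O(\sqrt{T\cdot\OPT\cdot\log\mu})$.
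\end{thm}
\begin{proof}
The three factors of $Z$ never decrease. Hence the intervals of phase $p$ have at most $2L_p$ scales, span at most $2S_p$, and area at most $2B_p$. Also $L_pS_p/\epsilon^{(p)}=\epsilon^{(p)}B_p=\sqrt{Z_p}$ and $S_p\le\sqrt{Z_p}$. By Lemmas~\ref{lem:dense} and~\ref{lem:sparse}, there is an absolute constant $C\ge1$ such that phase $p$ costs at most
\begin{equation}\label{eq:phase}
\sum_{I\text{ in phase }p}\Big(\phi(w_I)+Cw_I\min\{2^{j(I)}\epsilon^{(p)},(\epsilon^{(p)})^{3/4}\}\Big)\ell_I+C\sqrt{Z_p}.
\end{equation}

From now on let $L=O(\log\mu)$ be the final number of scales. Put $Q=\sqrt{LT\cdot\OPT}$ and $\eta=\sqrt{LT/\OPT}$. The numbers $Z_p$ at least double from phase to phase and are at most $2Q^2$. Hence $\sum_pZ_p^{1/2}=O(Q)$ and $\sum_pZ_p^{1/4}=O(\sqrt Q)$.

To replace the various precisions by the single value $\eta$, we use that for all $\epsilon>0$,
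\begin{equation}\label{eq:split}
\min\{2^j\epsilon,\epsilon^{3/4}\}\le\min\{8^j\eta,\sqrt\eta\}+\epsilon^{3/2}/\sqrt\eta.
\end{equation}
Indeed, suppose the left side exceeds the last term. Then $\epsilon<4^j\eta$ and $\epsilon^{3/4}<\sqrt\eta$, so the left side is at most the first term on the right.

Substitute \eqref{eq:split} into \eqref{eq:phase} and sum over the phases. By Lemma~\ref{lem:weights}(iii) with $\delta=C^2\eta$, the weights and the first term of \eqref{eq:split} together contribute at most $(\rho+O(\eta))\OPT=\rho\,\OPT+O(Q)$. The last term of \eqref{eq:split} contributes at most
\[
\frac{2C}{\sqrt\eta}\sum_p(\epsilon^{(p)})^{3/2}B_p
=\frac{2C}{\sqrt\eta}\sum_p\sqrt{L_pS_p}\,Z_p^{1/4}
=O\Big(\sqrt{LTQ/\eta}\Big)=O(Q),
\]
because $LT/\eta=Q$.
\end{proof}

Dividing by $T$ gives the first row of Theorem~\ref{thm:online}.

\subsection{Lower Bound: The Leading Constant}

In this subsection and the next, the adversary bases its choices on expectations over the random bits of the algorithm. The instance therefore does not depend on those bits. The following observation lets it announce $T$ and $v_{avg}$ in advance.

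\begin{obs}[Padding]\label{obs:pad}
Let the intervals of an instance have union $[0,T')$ and $\|v\|_1=Y'$, where $T'\le T^*-2$ and $Y'\le Y^*-T^*-1$. We can append intervals with lengths in $[1,2]$ so that the span becomes $T^*$ and $\|v\|_1$ becomes $Y^*$. The optimum grows by exactly $Y^*-Y'$, and the cost of any algorithm grows by at least this much.
\end{obs}
\begin{proof}
Cut $[T',T^*)$ into pieces with lengths in $[1,2]$. Add further such pieces, all starting at $T'$, until the total length is $Y^*-Y'$. On each piece release intervals of total size exactly $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-avg}(a)]
Fix integers $r$ and $M\gg r$, and put $K=rMu_r+1$ and $T_0=M^{rK+1}$. For $i=1,\dots,r$, intervals of \emph{kind} $i$ have size $1/(u_i+1)+1/(ru_{r+1})$. By \eqref{eq:tel}, these $r$ sizes sum to $1$. A machine holds at most $u_i$ intervals of kind $i$ at once. Let $N$ be a large integer.

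\emph{The instance.} To \emph{cover} a time window with kind $i$, run rounds back to back from its left end, as long as at least $M^{(r-i+1)K}$ time remains. In a round starting at $t$, call a machine \emph{occupied} if at time $t$ it holds an interval of a kind below $i$. For $j=1,2,\dots$, release at time $t$ a batch of $N$ intervals of kind $i$ and length $M^{(r-i)K+j}$. Stop at the first batch for which the expected number of intervals placed on occupied machines is at most $N/M$.

This batch is \emph{final}, and the earlier ones are \emph{decoys}. If the final batch has length $\ell$, the round ends at $t+\ell$, and its decoys have left by $t+\ell/M$. If $i<r$, recursively cover $[t+\ell/M,t+\ell)$ with kind $i+1$. The instance is obtained by covering $[0,T_0)$ with kind $1$.

A round stops within $K$ batches. At its start, the live intervals of lower kinds form one final batch per kind, so at most $rN$ machines are occupied. They can take at most $rNu_r<KN/M$ intervals of the round. In particular, all lengths are at most $\mu=M^{rK}$, which does not depend on $N$.

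\emph{Cost of the algorithm.} The final batches of kind $i+1$ cover at least a $1-2/M$ fraction of each final batch of kind $i$. Thus a set of times of measure at least $(1-2r/M)T_0$ is covered by a final batch of every kind. No interval of a lower kind arrives during the life of a final batch. So at each such time, the expected number of machines whose lowest kind is $i$ is at least $(1-1/M)N/u_i$. Therefore
\[
\E[\ALG]\ge(1-1/M)(1-2r/M)\,NT_0\sum_{i\le r}1/u_i.
\]

\emph{Cost of the optimum.} All final batches fit on $N$ machines, each holding at most one interval of each kind at a time. The decoys of a round have total length at most $2N\ell/M$, and we put each on its own machine. Hence
\[
(1-2r/M)NT_0\le\|v\|_1\le\OPT\le(1+2r/M)NT_0.
\]
Pad to $T^*=T_0+2$ and $Y^*=(1+2r/M)NT_0+T_0+3$, and announce these values at the outset. Then $\OPT\le(1+6r/M)NT_0+T_0+3$. As $N$ grows, so does $\OA$. For suitable $r$ and $M$, the ratio exceeds $c$ for all large $N$.
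\end{proof}

\subsection{Lower Bound: The Additive Term}

Let $g=2$. Call a machine \emph{single} at time $t$ if it holds exactly one interval, and let $\sigma(t)$ be the number of single machines. Put
\[
\Phi=\int\sigma(t)\,dt=2(\ALG-A).
\]
These quantities refer to the intervals released so far, over their whole duration. Placing a new interval lowers $\Phi$ by at most its length.

Fix integers $d\ge80$ and $K\ge1$, and put $\lambda_j=4^j$. A \emph{burst} at time $t$ consists of rounds $j=0,\dots,K-1$, and each round consists of $d$ blocks. A block of round $j$ releases at time $t$ one interval of each length $\lambda_j(1+h/d)$, for $0\le h<d$. The burst \emph{stops} after a block of round $j$ if $\E\Phi$ has grown by at least $d\lambda_j/20$ since the burst began.

\begin{lemma}\label{lem:burst}
If $\E\sigma(t)<dK/40$ before the burst, then the burst stops.
\end{lemma}
\begin{proof}
Suppose it does not. Call a machine \emph{old} if it is active at time $t$ before the burst, and \emph{new} otherwise. Let $x_j$ be the expected number of round-$j$ intervals placed on old machines. Only single old machines have room, so $\sum_jx_j<dK/40$. The numbers $y_j=\sum_{i\le j}4^{i-j}x_i$ then sum to less than $dK/30$. Fix $j$ with $y_j<d/30$.

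At every point of round $j$, the expected contribution of the old machines to $\Phi$ has dropped by at most $2\lambda_jy_j$. Since the burst does not stop, after each block of this round the expected single time of the new machines from $t$ onward is less than
\[
(d/20+d/15)\lambda_j<d\lambda_j/8.
\]

Let $a_b$ be the expected number of new machines holding exactly one round-$j$ interval after block $b$, with $a_0=0$. Intervals of earlier rounds are shorter than $\lambda_j/2$, so such a machine is single throughout $[t+\lambda_j/2,t+\lambda_j)$. Hence $a_b<d/4$. Let $p_b$ be the expected number of new machines receiving two intervals of block $b$. Such a machine is single for time at least $\lambda_j/d$. Hence $\sum_bp_b<d^2/8$.

Each interval of block $b$ goes to an old machine, is the only round-$j$ interval on a new machine at the end of the block, joins an interval of an earlier block of the round, or shares a machine with another interval of block $b$. Counting the intervals of the round gives
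\[
d^2\le x_j+\sum_{b=1}^d(a_b+a_{b-1}+2p_b)<\frac d{30}+\frac{d^2}2+\frac{d^2}4,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-avg}(b)]
Let $V\ge V_0=3\cdot80^2$, and choose
\[
K=\min\{\lfloor\log_4(2\mu)\rfloor,\lfloor V/V_0\rfloor\},\qquad d=\lfloor\sqrt{V/(3K)}\rfloor,\qquad T_0=2\cdot4^{K-1}\le\mu.
\]
At each multiple $t$ of $1/d$ in $[0,T_0)$, run bursts as long as $\E\sigma(t)<dK/40$. Let $\Lambda$ be the sum over all bursts of $\lambda_j$, where $j$ is the round in which the burst stopped. End the process early if $\Lambda$ reaches $KT_0$.

By the stopping rule, $\E\Phi\ge d\Lambda/20$. If the process does not end early, then $\E\sigma\ge dK/40$ throughout $[0,T_0)$, because all endpoints are multiples of $1/d$. In either case $\E\Phi\ge dKT_0/40$.

Offline, sort each burst by decreasing length and pair consecutive intervals. The single time of a burst is then at most its greatest length. So this schedule has total single time at most $2\Lambda\le\E\Phi/2$. It follows that
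\[
\E[\ALG]-\OPT\ge\E\Phi/4\ge dKT_0/160.
\]

The total length of all intervals is at most $\frac83d^2\Lambda\le6d^2KT_0\le2VT_0$, and this bounds $\OPT$ and $\|v\|_1$. Their union is an interval $[0,T')$ with $T'\le2T_0$. Pad to $T^*=4T_0$ and $Y^*=4T_0V$. Then $v_{avg}=V$ and $\OA\le2V$. The expected average excess is at least $dK/640=\Omega(\sqrt{VK})$, as claimed.
\end{proof}

\section{Online Algorithm Using Lifetime and Load Vector Predictions}\label{sec:vec}

\subsection{The Level Algorithm}

When $I$ arrives, the algorithm needs only the values $k_t=\lceil v_t\rceil$ for $t\in I$. It gives each interval of size at most $2/5$ a \emph{level}. Let $R_i(t)$ be the total size of the previously placed intervals that contain $t$ and have level greater than $i$. Say that $t$ is \emph{$i$-tight} if $k_t-R_i(t)\le i$. Since $R_i(t)$ only grows, a time that becomes $i$-tight remains so.

\begin{alg}\label{alg:level}
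If $w_I>2/5$, put $I$ on a machine of its own. Otherwise, its level is the least $i\ge1$ such that $I$ contains an $i$-tight time. Record one such time as the \emph{witness} of $I$. Place $I$ by First-Fit on the machines reserved for level $i$.
\end{alg}

Every time $t\in I$ is $k_t$-tight. So the level of $I$ exists and is at most $k_t$ for all $t\in I$.

\begin{lemma}\label{lem:tight}
Suppose $J$ receives level $i$ and contains a time $t$ that is $i$-tight when $J$ arrives. Then the earlier level-$i$ intervals containing $t$ have total size less than $1$.
\end{lemma}
\begin{proof}
If $i\ge2$, then $t$ is not $(i-1)$-tight, so $k_t-R_{i-1}(t)>i-1$. Together with $k_t-R_i(t)\le i$, this gives $R_{i-1}(t)-R_i(t)<1$, which is the claim. If $i=1$, the total in question is at most $v_t-R_1(t)-w_J\le1-w_J$.
\end{proof}

\begin{lemma}\label{lem:four}
Each level uses at most four machines, and its fourth machine receives only intervals of size greater than $1/5$.
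\end{lemma}
\begin{proof}
Let $I$ receive level $i$. Divide the earlier level-$i$ intervals containing $s_I$ into those whose witness is before $s_I$, forming $E^-$, and the rest, forming $E^+$.

All intervals of $E^+\cup\{I\}$ contain the earliest of their witnesses. That time is $i$-tight when $I$ arrives, so $E^+$ has total size less than $1$ by Lemma~\ref{lem:tight}.

If $E^-$ is nonempty, all its intervals contain the latest of their witnesses. That time is $i$-tight when the last interval $J$ of $E^-$ arrives. So $E^-$ has total size less than $1+w_J\le7/5$.

The machines of the level therefore have total load less than $12/5$ when $I$ arrives. If $n$ of them block $I$, then $n(1-w_I)<12/5$. Since $w_I\le2/5$, we get $n\le3$, and $n=3$ requires $w_I>1/5$.
\end{proof}

\begin{thm}
Algorithm~\ref{alg:level} has cost at most $\min\{\frac{11}2\OPT,\ 6\|v\|_1\}$.
\end{thm}
\begin{proof}
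Fix a time $t$, and let $m_t\ge k_t$ be the number of machines active at $t$ in an optimal schedule. Let $x$ be the number of active fourth machines, and $y$ the number of live intervals of size above $2/5$. Only levels up to $k_t$ are in use. So $x\le k_t$, and the number of active machines is at most
\[
3k_t+x+y\le\tfrac72k_t+\tfrac12(x+2y).
\]
Give one point to each live interval with size in $(1/5,2/5]$, and two points to each larger one. By Lemma~\ref{lem:four} there are at least $x+2y$ points. Each point accounts for more than $1/5$ of size, so a machine holds at most four points. Thus $x+2y\le\min\{4m_t,5k_t\}$. Integrating over $t$ proves both bounds.
\end{proof}

This completes the proof of Theorem~\ref{thm:online}.

\subsection{Lower Bounds}

Fix integers $m$, $M$ and $T$. For $0\le i<T$, \emph{slot} $i$ is $[i,i+1)$, and its \emph{spike} is $[i+1-1/M,i+1)$. The adversary announces load $2m$ in the spikes and load $m$ in the rest of $[0,T)$. Rescaling time restores the minimum length $1$.

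The adversary plays with \emph{real} intervals, each of which covers at least one slot and ends at an integer time. A real interval starts either at an integer time or at the beginning of a spike, in which case it is \emph{early}. We will ensure that the real intervals covering any slot have total size at most $m$.

The announced load can then be realized exactly. After the real releases at time $i$, add \emph{fillers} $[i,i+1)$ to raise the load to $m$. The early intervals of a spike all cover the next slot, so they add at most $m$. After them, add \emph{dummies}, lasting only for the spike, to raise the load to $2m$. Fillers and dummies have size $1/g$ in the uniform case. The dummies can be scheduled at total cost at most $mT/M$.

\begin{proof}[Proof of Theorem~\ref{thm:lb-vec}(a)]
Take $m=1$ and $T=M^{g+5}$, with $M$ large.

\emph{Forcing a second machine.} Release $a=[0,T)$ with size $1/g$, and let $X_1$ be its machine. Run rounds back to back, as long as at least $M^{g+4}$ slots remain. A round starting at $t$ releases $c_j=[t,t+M^{j+4})$ with size $1/g$, for $j=1,\dots,g-1$, and stops as soon as one is placed off $X_1$. If none is, $X_1$ is full until $c_1$ leaves. In that case release $c_g$ early, in the last spike of $c_1$, with size $1/g$ and end time $t+M^{g+4}$. It cannot be placed on $X_1$.

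The last interval released is the \emph{winner}, and the others are \emph{losers}. The round ends when the winner leaves. If the round lasts $D\ge M^5$ slots, its losers have total length at most $2D/M$, and only $a$ and the winner remain as real intervals in $[t+D/M,t+D)$. The real intervals covering a slot have total size at most $1$. The algorithm has two active machines for all but an $O(1/M)$ fraction of the time.

Offline, use one \emph{main} machine for the real intervals other than losers, and for the fillers of the slots that meet no loser. Every early interval starts in a slot that meets a loser, so this is feasible. The losers and the remaining fillers cost $O(T/M)$ on separate machines. Hence $\OPT\le(1+O(1/M))T$, which proves the uniform bound.

\emph{Forcing a third machine.} For non-uniform sizes, use the construction above with $g=100$. During the window $[t+D/M,t+D)$ of a round, $a$ and the winner keep two machines active. Call any other machine \emph{extra}. Play games back to back in this window, as long as at least $2M^4$ slots remain.

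A game starting at $t'$ releases $p=[t',e)$ with size $1/10$, where $e=t'+M^3$. If $p$ is placed on an extra machine, the game ends at $e$. Otherwise let $X$ be its machine, and $Y$ the other non-extra machine. Make \emph{attempts} back to back, as long as at least $M^2$ slots remain before $e$. An attempt starting at $t''$ uses intervals of size $4/5$, as follows.
\begin{enumerate}
\item Release $q_1=[t'',t''+1)$.
\item If $q_1$ is placed on $Y$, release $q_2$ early in the spike of $q_1$, with end time $t''+1+M$. It does not fit on $Y$.
\item If $q_1$ or $q_2$ is placed on $X$, release $q_3$ early in the last spike of that interval, with end time $e$. It does not fit on $X$.
\end{enumerate}
If one of these intervals is placed on an extra machine, the attempt ends when it leaves, and its predecessors in the attempt are losers. Their total length is an $O(1/M)$ fraction of the duration of the attempt.

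The only other outcome is that $q_3$ is placed on $Y$. Then release $z$ early in the spike before $e$, with size $19/20$ and end time $e+M^4$. It is blocked by $p$ on $X$ and by $q_3$ on $Y$, so it goes to an extra machine. In this case the game ends when $z$ leaves, and all its earlier intervals, of total length $O(M^3)$, are declared losers. A game in which $z$ is never released ends at $e$.

The real load covering a slot of a game is at most $\frac2{100}+\max\{\frac1{10}+\frac45,\frac{19}{20}\}\le1$. An extra machine is active for all but an $O(1/M)$ fraction of each game, and the games cover all but an $O(1/M)$ fraction of each round. So $\ALG\ge(3-O(1/M))T$.

The offline schedule above remains feasible. Early intervals still start in slots that meet a loser. Besides $a$ and the winner of the round, the real intervals on the main machine at any time are either $z$ alone, or at most $p$ and one interval of size $4/5$. The losers still have total length $O(T/M)$, so $\OPT\le(1+O(1/M))T$.
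\end{proof}

For the last proof we use the fact that every uniform instance has a schedule of cost at most $2\|v\|_1$ (\cite{AB,KR}; see also \cite[Theorem 3.1]{BFMMN}).

\begin{proof}[Proof of Theorem~\ref{thm:lb-vec}(b)]
Take $g=M\gg m^2$ and $T\gg mM2^{mM}$. Consider a slot $i$ with $i+1+M2^{mM}\le T$. Call it \emph{cheap} if, just before its spike, at most $2m-2$ machines are active and the live real intervals have total size at most $1$.

In the spike of a cheap slot, release early intervals of size $1/M$, the $j$th ending at $i+1+M2^j$. Stop when one is placed on a machine that was inactive just before the spike. The active machines have total free capacity at most $m-2$. So the intervals released have total size at most $m-1$, and the real load stays at most $m$.

Let $\Lambda$ be the total length of the last intervals of these sequences. Each of them was placed on an empty machine, so $\ALG\ge\Lambda$. If $\Lambda$ reaches $2mT$, release no further real intervals. In that case $\ALG\ge2mT$.

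In any case $\Lambda\le3mT$. Since the lengths within a sequence grow geometrically, the real intervals have area at most $3\Lambda/M\le9mT/M$. If $\Lambda$ never reaches $2mT$, at most $\Lambda/M\le3mT/M$ slots are cheap, and at most $9mT/M$ slots have real load above $1$. In every other slot, apart from the last $M2^{mM}+1$, at least $2m-1$ machines are active throughout. Hence $\ALG\ge(2m-2)T$.

Offline, the fillers cost at most $mT$, the dummies at most $mT/M$, and the real intervals at most $2(T+9mT/M)$. Thus $m\le v_{avg}\le\OA\le m+3$.
\end{proof}

\section{Conclusion}

In the worst case, knowing the average load improves neither the optimal leading constant nor, for uniform sizes, the order of the additive term. The load vector does help, since it removes the dependence on $\mu$, but for uniform sizes a deterministic algorithm must then lose a factor of $2$. The main open problem is the exact ratio for non-uniform sizes with a load vector, which lies in $[3,11/2]$. We also do not know whether randomization helps in that model.

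\appendix
\section{Static Bin Packing Weights}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
In the uniform case, (i) is trivial, a blocking set has at least $g$ intervals, and the sum in (iii) is at most $(1+8\delta)A$. We turn to non-uniform sizes.

(i) By definition, a size of rank $j$ satisfies $1\le\phi(w)/w\le1+1/u_j$. If it is not critical, then $\phi(w)/w\le1+1/(u_j+1)$.

(ii) Any $u_j$ critical intervals of rank $j$ fit together. So a blocking set of this type has at least $u_j$ members, and weight at least $1$. The same holds for the second type with $u_j+1$ members. For the third type, a blocking set has size above $1-1/(u_j+2)$, and hence weight above $1$. For the tail, its size exceeds $1-\epsilon/2\ge1/(1+\epsilon)$.

(iii) Define the \emph{value} of a size $w$ of rank $j$ to be $\phi(w)+w\min\{8^j\delta,\sqrt\delta\}$. We show that any finite collection of sizes with sum at most $1$ has value at most $\Pi_\infty+O(\delta)$. Integrating over the active time of each machine of an optimal schedule then proves the claim.

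Let $i$ be the least rank for which the collection has no critical size. Set aside one critical size of each rank $j<i$. These have total value at most $\sum_{j<i}(1+8^j\delta)/u_j$. By \eqref{eq:tel}, the remaining sizes sum to at most $1/u_i$. They therefore have rank at least $i$, and those of rank $i$ are not critical. As $u_{i+1}\ge u_i+1$, each of them satisfies $\phi(w)/w\le1+1/(u_i+1)$.

For sizes of rank at least $i+2$ there is slack. Since $u_{i+2}\ge2(u_i+1)$, they satisfy
\[
\frac{\phi(w)}w\le1+\frac1{u_{i+2}}\le1+\frac1{u_i+1}-\frac1{4u_i}.
\]
We bound the minimum in the definition of value by $8^{i+1}\delta$ for ranks $i$ and $i+1$, and by $\sqrt\delta$ for higher ranks. The remaining sizes then have total value at most
\[
\frac1{u_i}\Big(1+\frac1{u_i+1}+\max\Big\{8^{i+1}\delta,\ \sqrt\delta-\frac1{4u_i}\Big\}\Big)
\le\frac1{u_i}+\frac1{u_{i+1}}+\max\Big\{\frac{8^{i+1}\delta}{u_i},\ \delta\Big\}.
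\]
Here we used $x\sqrt\delta-x^2/4\le\delta$ with $x=1/u_i$. Since $\sum_j8^j/u_j$ converges, the total value is at most $\sum_{j\le i+1}1/u_j+O(\delta)\le\Pi_\infty+O(\delta)$.
\end{proof}

\end{document}
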